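\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\uscat}{u_{\mathrm{scatter}}}

\begin{document}

\title{Decay from scattering for small solutions to the KP-I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths, Ifrim and Tataru on
global existence, decay and scattering for the KP-I equation, in which the
sharp decay follows from the $L^2$ scattering estimate by interpolation.
\end{abstract}

\maketitle

\section{Introduction}

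This paper concerns the long time behavior of real solutions to the KP-I
equation \cite{KP},
\begin{equation}\label{kp}
\cL u+uu_x=0,\qquad u(0)=u_0,\qquad \cL:=\partial_t+\px^3-\px^{-1}\py^2,
\end{equation}
with $(x,y)\in\R^2$. We refer to \cite{GPW} for the local Cauchy theory and to
\cite{IKT} for the global theory in the energy space. Our interest is in small
localized data, whose energy may be infinite. Since $u(-t,-x,y)$ is a solution
whenever $u$ is, we only consider $t\geq0$.

We work in the Galilean-invariant setting of Harrop-Griffiths, Ifrim and
Tataru \cite{HIT}. The vector field $G:=y\px+2t\py$ generates the Galilean
symmetry. It commutes with $\cL$, and so do the operators
\begin{align*}
M&:=\px^{-1}G^2=y^2\px+4ty\py+2t+4t^2\px^{-1}\py^2,\\
S_0&:=x\px+y\py-3t\px^3+t\px^{-1}\py^2 .
\end{align*}
In the notation of \cite{HIT}, $G=L_y\px$ and $M=L_y^2\px$. Writing
$\|\cdot\|$ for the $L^2$ norm, we define the space $X=X(t)$ by
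\[
\|u\|_X^2=\|u\|^2+\|u_{xxx}\|^2+\|Mu\|^2+\|S_0u\|^2 .
\]
The linear propagator $S(t)$ conjugates $M$ and $S_0$ to their values at
$t=0$. This gives them a meaning on nonsmooth functions, and shows that
\begin{equation}\label{iso}
\|S(t)f\|_{X(t)}=\|f\|_{X(0)} .
\end{equation}
A \emph{solution} of \eqref{kp} on $[0,T]$ is a function $u\in C([0,T];L^2)$
with $u_x\in L^1L^\infty$ which satisfies Duhamel's formula. We set
$\jt:=(1+\sqrt t)^2\approx1+t$.

\begin{theorem}\label{main}
Let $\|u_0\|_{X(0)}\leq\epsilon\ll1$. Then \eqref{kp} has a unique global
solution $u$, and
\begin{align}
\|u(t)\|_X&\leq\epsilon\jt^{C\epsilon},\label{main-en}\\
\|u_x(t)\|_{L^\infty}&\lesssim\epsilon t^{-\frac12}\jt^{-\frac12}.\label{main-pt}
\end{align}
Moreover, there is a solution $\uscat$ of $\cL\uscat=0$ with
$\|\uscat\|=\|u\|$ and
\begin{equation}\label{main-sc}
\|u(t)-\uscat(t)\|\lesssim\epsilon^2\jt^{-\frac1{36}+C\epsilon}.
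\end{equation}
\end{theorem}

This is \cite[Theorem 1]{HIT}, with the scattering exponent $\frac1{48}$
improved to $\frac1{36}$. Our normalization of $\jt$ matters only for the
constant $1$ in \eqref{main-en} when $t\leq1$. With $(1+t^2)^{\frac12}$ it
becomes $1+O(\epsilon)$ for these times; the energy estimate proved in
\cite[Proposition 2.1]{HIT} has an implicit constant.

The decay of $u_x$ was obtained earlier by Hayashi and Naumkin \cite{HN} for a
smaller class of data. More recently, Donmazov, Liu and Perry \cite{DLP} used
inverse scattering to study the pointwise behavior of $u$ itself, also under
stronger hypotheses. For scattering in the KP-II equation see \cite{HHK} and,
for large data, \cite{Chen}.

The difficulty in Theorem~\ref{main} is that the rate \eqref{main-pt} is not
integrable. The energy estimates therefore allow the $X$ norm to grow, and a
bound for $u_x$ in terms of this norm cannot recover \eqref{main-pt}. In
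\cite{HIT} the solution is split microlocally into hyperbolic and elliptic
parts, and weighted pointwise bounds are proved for each. The loss is then
removed by testing with wave packets and integrating an ODE along rays.
Scattering is proved afterwards, by a separate normal form argument.

Our observation is that the scattering estimate alone closes the bootstrap.
On the time interval $[2^k,2^{k+1}]$ the increment of the profile $S(-t)u(t)$
has size $2^{C\epsilon k}$ in $X(0)$, but is exponentially small in $L^2$. We
prove a Klainerman-Sobolev inequality which contains a positive power of the
$L^2$ norm, apply it to the linear wave generated by each increment, and sum a
geometric series. The $L^2$ bound for the increments comes from two algebraic
identities and H\"older's inequality. Thus we need no wave packets, no
hyperbolic/elliptic decomposition and no spatial cutoffs.

Several ingredients come from \cite{HIT}, although we prove everything that we
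use. Section~\ref{s:en} is a reorganized version of their energy estimates.
The operator $L_z$, the product formula for $\cL\px$, the bound \eqref{ks-a}
and the use of a quadratic correction for scattering are also theirs, and they
remark that $\uscat(0)$ lies in an interpolation space between $L^2$ and
$X(0)$. Normal forms go back to Shatah \cite{Sh}, and splitting a nonlinearity
into a null form and a removable part is the principle of the space-time
resonance method \cite{GMS,GNT}. Pairing a slowly growing norm with a bounded
weaker norm of the profile is familiar from \cite{HN98,KaPu}. The parabolic
coordinates in Section~\ref{s:ks} are those of Johnson's cylindrical KP
equation \cite{Jo}.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{s:en} proves the energy estimates under a bootstrap
assumption.
\item Section~\ref{s:ks} derives the Klainerman-Sobolev inequality from the
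decay of the Airy kernel.
\item Section~\ref{s:nf} bounds the increments of the profile and closes the
bootstrap.
\item Section~\ref{s:sc} removes the regularization which justifies these
computations, and completes the proof.
\end{itemize}

\subsection*{Notation}
Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let
$P_{\leq\lambda}=\chi(D_x/\lambda)$, $P_{>\lambda}=1-P_{\leq\lambda}$ and
$P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$, and write
$f_\lambda=P_\lambda f$, and so on. A multiplier $m(D_x)$ commutes with $\cL$
and $M$, and $[S_0,m(D_x)]$ has symbol $-\xi m'(\xi)$. Hence
\begin{equation}\label{mult}
\|m(D_x)f\|_X\lesssim(\|m\|_{L^\infty}+\|\xi m'\|_{L^\infty})\|f\|_X .
\end{equation}
We measure pointwise decay in the norm
\[
\|f\|_Y:=\sup_{\lambda\in2^{\mathbb Z}}
\max\{\lambda^{\frac34},\lambda^{\frac54}\}\|f_\lambda\|_{L^\infty}.
\]
Summing over $\lambda$ with Bernstein's inequality gives
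\begin{equation}\label{Y}
\|f_x\|_{L^\infty}\lesssim\|f\|_Y,\qquad
\|\px f_{\leq\mu}\|_{L^\infty}\lesssim\mu^{\frac14}\|f\|_Y .
\end{equation}
We call $f$ \emph{regular} if it is a real Schwartz function with
$x$-frequencies in a compact set $J\subset\R\setminus\{0\}$. If $f$ depends on
time, we ask that it be $C^1$ with values in the Schwartz class, with $J$
fixed. Implicit constants do not depend on $J$.

\section{Energy estimates}\label{s:en}

The flow \eqref{kp} does not preserve the Schwartz class. Until
Section~\ref{s:sc} we therefore work with the truncated equation
\begin{equation}\label{reg}
\cL u+\tfrac12\Pi(v^2)_x=0,\qquad v:=\Pi u,\qquad
\Pi=\Pi_n:=P_{\leq n}-P_{\leq1/n},
\end{equation}
which has regular solutions (see Lemma~\ref{l:reg}) and conserves $\|u\|$. The
multipliers $\Pi$ and $\Pi':=[S_0,\Pi]$ have kernels bounded in $L^1(\R)$, so
they are bounded on $L^2$ and $Y$ uniformly in $n$. All the estimates below
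are uniform in $n$, and on a first reading one may take $\Pi=1$.

Our bootstrap assumption is
\begin{equation}\label{boot}
\|u(t)\|_Y\leq K\epsilon t^{-\frac12}\jt^{-\frac12},\qquad 0<t\leq T.
\end{equation}

\begin{proposition}\label{p:en}
Let $u$ be a regular solution of \eqref{reg} which satisfies
$\|u(0)\|_X\leq\epsilon$ and \eqref{boot}. Then on $[0,T]$ we have, with
universal constants,
\begin{equation}\label{en}
\|u(t)\|_X\leq\epsilon\jt^{C_0K\epsilon},\qquad
\|\cL u(t)\|\lesssim K\epsilon^2t^{-\frac12}\jt^{-\frac12}.
\end{equation}
\end{proposition}

We first record how our operators act on products. For an operator $A$, let
\[
D_A(f,g):=(fAg+gAf)_x-A\big((fg)_x\big).
\]
Only three bilinear forms will appear:
\[
B:=(fg)_x,\qquad R:=3(f_xg_x)_{xx},\qquad Q:=f_xMg+g_xMf-2\,Gf\,Gg .
\]
The Leibniz rule and the relation $\px M=G^2$ give
\begin{equation}\label{D1}
D_1=B,\qquad D_{\px^3}=-R,\qquad D_M=Q.
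\end{equation}
For $t>0$ set $z:=\frac{y^2}{4t}-x$ and $L_z:=z+3t\px^2$. Using $M$ to
eliminate $\px^{-1}\py^2$, we have
\begin{equation}\label{ops}
S_0=\frac1{4t}M-\frac12-L_z\px,\qquad
\cL=\Big(\partial_t+\frac yt\py+\frac{y^2}{4t^2}\px\Big)
+\frac1{2t}+\px^3-\frac1{4t^2}M .
\end{equation}
The vector field in parentheses commutes with $\px$, so it contributes nothing
to $D_\cL$. Since $D_{z\px}=-B$, it follows that
\begin{equation}\label{D2}
D_{S_0}=\frac12B+3tR+\frac1{4t}Q,\qquad
D_{\cL}=\frac1{2t}B-R-\frac1{4t^2}Q .
\end{equation}

\begin{lemma}\label{l:bil}
For regular $f,g$ we have
\begin{gather*}
\|B(f,g)\|\lesssim\|f\|_Y\|g\|+\|g\|_Y\|f\|,\qquad
\|R(f,f)\|\lesssim\|f\|_Y\|f_{xxx}\|,\\
\|Q(f,g)\|\lesssim\|f\|_Y\|Mg\|+\|g\|_Y\|Mf\| .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{Y}, only the terms $f_{xx}^2$ and $Gf\,Gg$ need an argument. For
$V\in\{\px,G\}$ and regular $\phi$ we have
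$\int(V\phi)^4=-3\int\phi\,(V\phi)^2V^2\phi$, and therefore
\[
\|V\phi\|_{L^4}^2\leq3\|\phi\|_{L^\infty}\|V^2\phi\| .
\]
Taking $V=\px$ and $\phi=f_x$ bounds $f_{xx}^2$. Taking $V=G$ and
$\phi=f_\lambda$ gives
\[
\|Gf_\lambda\|_{L^4}^2\lesssim\lambda\|f_\lambda\|_{L^\infty}\|Mf\|
\leq\min\{\lambda^{\frac14},\lambda^{-\frac14}\}\|f\|_Y\|Mf\| .
\]
Hence $\|Gf\|_{L^4}^2\lesssim\|f\|_Y\|Mf\|$, and likewise for $g$. The bound
for $Gf\,Gg$ follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:en}]
The bound for $\cL u$ follows from \eqref{reg}, \eqref{boot} and
$\|u\|\leq\epsilon$. For the energy bound we use the linearized operator
$\cL_vw:=\cL w+\Pi(v\,\Pi w)_x$, which satisfies
\begin{equation}\label{lin}
\frac d{dt}\|w\|^2=2\int w\,\cL_vw-\int v_x(\Pi w)^2 .
\end{equation}
Applying $A\in\{1,\px^3,M,\cL\}$ and $S_0$ to \eqref{reg}, we find
\[
\cL_vAu=\tfrac12\Pi D_A(v,v),\qquad
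\cL_vS_0u=\tfrac12\Pi D_{S_0}(v,v)+E,
\]
where $E=-\frac12\Pi'B(v,v)-\Pi B(v,\Pi'u)$. The coefficients of $D_{S_0}$ are
unbounded both as $t\to0$ and as $t\to\infty$. To cancel them, we replace
$S_0u$ by
\[
w:=S_0u+\beta\cL u,\qquad \beta(t):=t+\frac{2t^2}{1+t}.
\]
By \eqref{D2},
\[
\cL_vw=\frac12\Pi\Big[\Big(\frac12+\frac\beta{2t}-\beta'\Big)B
+\frac{2t}{1+t}R-\frac1{2(1+t)}Q\Big](v,v)+E,
\]
and now all the coefficients are bounded. So by Lemma~\ref{l:bil} the vector
$W:=(u,u_{xxx},Mu,w)$ satisfies $\|\cL_vW\|\lesssim\|u\|_Y\|W\|$. Since
$t^{-\frac12}\jt^{-\frac12}=\frac d{dt}\log\jt$, the identity \eqref{lin} and
Gronwall's inequality yield $\|W(t)\|\leq\epsilon\jt^{CK\epsilon}$. Finally,
$t^{\frac12}\jt^{-\frac12}\leq\log\jt$ by the concavity of $\log\jt$, so
\[
\|u\|_X\leq\|W\|+3t\|\cL u\|
\leq\epsilon\jt^{CK\epsilon}+CK\epsilon^2\log\jt
\leq\epsilon\jt^{2CK\epsilon}.\qedhere
\]
\end{proof}

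\section{Klainerman-Sobolev estimates}\label{s:ks}

The estimates in this section hold at a fixed time and do not involve the
equation. The essential feature is the factor $\|f\|^{\frac1{12}}$ in
\eqref{ks}.

\begin{proposition}\label{p:ks}
For $t>0$ and regular $f$ we have
\begin{align}
\|f\|_Y&\lesssim t^{-\frac12}\jt^{-\frac12}
\|f\|^{\frac1{12}}\|f\|_X^{\frac{11}{12}},\label{ks}\\
\|f_\lambda\|_{L^\infty}&\lesssim
t^{-\frac12}\min\{\lambda^{\frac34},\lambda^{-\frac32}\}\|f\|_X .\label{ks0}
\end{align}
\end{proposition}

\begin{proof}
We will show that
\begin{align}
\|f_\lambda\|_{L^\infty}&\lesssim t^{-\frac12}\lambda^{\frac34}
\|f_\lambda\|^{\frac34}\|f\|_X^{\frac14},&&t>0,\label{ks-a}\\
\|f_\lambda\|_{L^\infty}&\lesssim t^{-1}\lambda^{-\frac34}
\|f_\lambda\|^{\frac14}\|f\|_X^{\frac34},&&t\geq1.\label{ks-b}
\end{align}
Inserting $\|f_\lambda\|\lesssim\min\{1,\lambda^{-3}\}\|f\|_X$ in \eqref{ks-a}
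gives \eqref{ks0}. For \eqref{ks} we use \eqref{ks-a} if $t\leq1$ and
\eqref{ks-b} if $t\geq1$. We keep a factor $\|f_\lambda\|^{\frac1{12}}$ and
estimate the remaining power of $\|f_\lambda\|$ as before. In both cases the
resulting power of $\lambda$ is at most
$\min\{\lambda^{-\frac34},\lambda^{-\frac54}\}$, as required.

Both \eqref{ks-a} and \eqref{ks-b} rest on an inequality of Carlson type for
functions $k(a,b)$ on $\R^2$,
\begin{equation}\label{carl}
\|k\|_{L^1}\lesssim\|k\|^{\frac14}\|ak\|^{\frac12}\|b^2k\|^{\frac14}.
\end{equation}
To prove it, rescale $a$ and $b$ so that the three norms on the right agree,
and use the Cauchy-Schwarz inequality with $(1+|a|+b^2)^{-1}\in L^2$.

Set $F(x,y):=f_\lambda(x+\frac{y^2}{4t},y)$. This change of variables
preserves $L^p$ norms and $x$-frequencies. It turns $G$ into $2t\py$ and $L_z$
into $-x+3t\px^2$. From $G^2=\px M$ we get
\[
\|F_{yy}\|\lesssim t^{-2}\lambda\|f\|_X .
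\]
Now \eqref{ks-a} follows by applying \eqref{carl} to $\hat F$.

For $t\geq1$, the first identity in \eqref{ops} shows that
\begin{equation}\label{Lz}
\|L_z\px\phi\|\lesssim\|\phi\|_X .
\end{equation}
Let $H:=e^{t\px^3}F_x$, so that $xH=e^{t\px^3}(x-3t\px^2)F_x$. By \eqref{Lz}
and \eqref{mult},
\[
\|H\|\lesssim\lambda\|f_\lambda\|,\qquad \|xH\|\lesssim\|f\|_X,\qquad
\|H_{yy}\|\lesssim t^{-2}\lambda^2\|f\|_X .
\]
Van der Corput's lemma \cite[Chapter VIII]{St} states that
$|\int e^{i\Phi}\psi|\lesssim\rho^{-\frac12}\|\psi'\|_{L^1}$ if $\psi$ is
smooth and supported in a bounded interval on which the real phase satisfies
$|\Phi''|\geq\rho$. So the kernel of $e^{-t\px^3}$, localized to frequencies
$|\xi|\approx\lambda$, is $O((t\lambda)^{-\frac12})$. If $k$ denotes the
Fourier transform of $H$ in $y$, then by Bernstein's inequality and
\eqref{carl},
\[
\lambda\|F\|_{L^\infty}\lesssim\|F_x\|_{L^\infty}
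\lesssim(t\lambda)^{-\frac12}\|H\|_{L^\infty_yL^1_x}
\lesssim(t\lambda)^{-\frac12}\|k\|_{L^1}
\lesssim t^{-1}\lambda^{\frac14}\|f_\lambda\|^{\frac14}\|f\|_X^{\frac34}.
\]
This is \eqref{ks-b}.
\end{proof}

\section{The normal form}\label{s:nf}

By \eqref{ks}, the nonlinearity is $O(t^{-1})$ in $L^2$ for functions bounded
in $X$. We now show that its Duhamel integral gains a power of $t$ over this
bound.

\begin{proposition}\label{p:nf}
Let $s\geq1$, and let $v$ be regular on an interval $I\subset[s,2s]$. Then
\begin{equation}\label{nf}
\Big\|\int_IS(-t)(v^2)_x\,dt\Big\|\lesssim
s^{-\frac1{36}}\sup_{I}\big(\|v\|_X+s\|\cL v\|\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We normalize the supremum to be $1$ and choose the frequency thresholds
\[
\mu:=s^{-\frac19},\qquad \nu:=s^{-\frac34}.
\]
We may discard any part of $(v^2)_x$ whose $L^2$ norm is bounded by a multiple
of
\[
s^{-1-\frac1{36}}=s^{-1}\mu^{\frac14}=s^{-\frac54}\mu^{-2}.
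\]
Let $f:=v+v_{\leq\mu}$ and $g:=\px^{-2}v_{>\mu}$. Then
$v^2=(v_{\leq\mu})^2+fg_{xx}$, so
\begin{equation}\label{split}
(v^2)_x=2v_{\leq\mu}\px v_{\leq\mu}+(fg_{xxx}-f_{xx}g_x)+(f_xg_x)_x .
\end{equation}
We have $\|g_{xxx}\|\lesssim\|v_x\|\lesssim1$. By \eqref{mult} and
Proposition~\ref{p:ks} we also have
\begin{align*}
\|f\|_X+s\|\cL f\|+s^{\frac12}\|f\|_{L^\infty}+s\|f\|_Y&\lesssim1,\\
\|g\|_X+s\|\cL g\|+s^{\frac12}\|g\|_{L^\infty}+s\|g\|_Y&\lesssim\mu^{-2}.
\end{align*}
We consider the three terms of \eqref{split} in turn.

\medskip
\textbf{A. Low frequencies.} By \eqref{Y} and \eqref{ks}, the first term is
$O(s^{-1}\mu^{\frac14})$ in $L^2$.

\medskip
\textbf{B. The null form.} Write $f=f_{\leq\nu}+\phi$. By \eqref{ks0} we have
$\|f_{\leq\nu}\|_{L^\infty}\lesssim s^{-\frac12}\nu^{\frac34}=s^{-\frac{17}{16}}$,
so
\[
\|f_{\leq\nu}\,g_{xxx}-(\px^2f_{\leq\nu})g_x\|
\lesssim s^{-\frac{17}{16}}+\nu^2s^{-1}\mu^{-2},
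\]
which may be discarded. For $\phi$ we use the identity
\[
3t(\phi g_{xxx}-\phi_{xx}g_x)=\phi\,L_zg_x-g_x\,L_z\phi .
\]
By \eqref{Lz} and \eqref{mult}, $\|L_zg_x\|\lesssim\mu^{-2}$ and
$\|L_z\phi\|\lesssim\|\px^{-1}f_{>\nu}\|_X\lesssim\nu^{-1}$. Placing the other
factors in $L^\infty$, we obtain
\[
\|\phi g_{xxx}-\phi_{xx}g_x\|
\lesssim s^{-1}(s^{-\frac12}+s^{-1}\nu^{-1})\mu^{-2}
\lesssim s^{-\frac54}\mu^{-2}.
\]

\medskip
\textbf{C. The removable term.} First,
$\|P_{\leq\nu}(f_xg_x)_x\|\lesssim\nu s^{-1}\mu^{-2}$, which may be discarded.
For the rest we apply $\px^{-1}P_{>\nu}$ to the formula \eqref{D2} for
$D_\cL(f,g)$. This gives
\[
3P_{>\nu}(f_xg_x)_x=\cL P_{>\nu}(fg)
-P_{>\nu}\Big(f\cL g+g\cL f-\frac{fg}{2t}\Big)
-\frac1{4t^2}\px^{-1}P_{>\nu}Q(f,g).
\]
In $L^2$, the second term on the right is $O(s^{-\frac32}\mu^{-2})$, and by
Lemma~\ref{l:bil} the third is $O(s^{-3}\nu^{-1}\mu^{-2})$. Both may be
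discarded. Since $S(-t)\cL=\partial_t\circ S(-t)$, the first term contributes
to \eqref{nf} only through the endpoints of $I$, where
$\|fg\|\lesssim s^{-\frac12}\mu^{-2}\leq s^{-\frac1{36}}$.
\end{proof}

We can now close the bootstrap. Let $u$ be as in Proposition~\ref{p:en}, and
suppose that $K\epsilon\leq1$ and $\delta:=C_0K\epsilon\leq10^{-3}$. The
implicit constants that follow are then independent of $K$. The profile
$h(t):=S(-t)u(t)$ satisfies $\partial_th=-\frac12\Pi S(-t)(v^2)_x$. Hence, for
$1\leq s\leq s'\leq\min\{2s,T\}$, the estimates \eqref{en} and \eqref{nf} give
\begin{equation}\label{incr}
\|h(s')-h(s)\|\lesssim\epsilon^2s^{2\delta-\frac1{36}},\qquad
\|h(s')-h(s)\|_{X(0)}\lesssim\epsilon s^{\delta}.
\end{equation}
Given $t\in[1,T]$, set $t_k:=\min\{2^k,t\}$ and write
\[
u(t)=S(t)h(1)+\sum_{k\geq0,\ 2^k<t}S(t)\big(h(t_{k+1})-h(t_k)\big).
\]
We apply \eqref{ks} at time $t$ to each term separately. By \eqref{iso} and
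\eqref{incr},
\[
t\|u(t)\|_Y\lesssim\epsilon+\epsilon\sum_{k\geq0}2^{(2\delta-\frac1{432})k}
\lesssim\epsilon .
\]
For $t\leq1$, \eqref{ks} and \eqref{en} directly give
$t^{\frac12}\|u(t)\|_Y\lesssim\epsilon$. Thus \eqref{boot} implies
\begin{equation}\label{better}
\|u(t)\|_Y\leq C_1\epsilon t^{-\frac12}\jt^{-\frac12},\qquad0<t\leq T,
\end{equation}
with a universal constant $C_1$. We fix $K:=2C_1$, and then take $\epsilon$
small enough for the two conditions above to hold.

\section{Global solutions and scattering}\label{s:sc}

It remains to solve \eqref{reg} and let $n\to\infty$. We need two routine
facts.

\begin{lemma}\label{l:reg}
(i) For regular data, \eqref{reg} has a regular local solution, which
continues as long as $\int_0^t\|u\|_Y$ stays bounded.

(ii) Regular functions are dense in $X(0)$.
\end{lemma}

\begin{proof}
(i) Here constants may depend on $n$ and on the data. We work with functions
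whose $x$-frequencies lie in a compact set $J\not\ni0$ containing those of
$u(0)$ and $\Pi$. For these, the norms of $Y$ and $L^\infty$ are equivalent.
The operator $\Pi\px$ is bounded on $H^k(\R^2)$, and
$\|v^2\|_{H^k}\lesssim\|v\|_{L^\infty}\|v\|_{H^k}$. So Picard iteration and
Gronwall's inequality give a solution in $\bigcap_kH^k$ with the stated
continuation property.

For the spatial decay, let $\Sigma^k$ be the space of such functions with
$x^ay^b\partial^\gamma f\in L^2$ for $2a+2b+|\gamma|\leq k$. When $\xi\in J$,
each derivative of $e^{it(\xi^3+\eta^2/\xi)}$ costs at most $1+\eta^2$, so
$S(t)$ is a strongly continuous group on $\Sigma^k$. The map
$w\mapsto\Pi(v\,\Pi w)_x$ is bounded on $\Sigma^k$, because $v$ and its
derivatives are bounded. Viewing \eqref{reg} as a linear equation with
coefficient $v$, we conclude that $u$ is continuous in every $\Sigma^k$. By
the equation, so is $\partial_tu$.

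(ii) Let $f\in X(0)$. Since $\Pi_n\to1$ and $[S_0,\Pi_n]\to0$ strongly on
$L^2$, we have $\Pi_nf\to f$ in $X(0)$. Similarly $\chi(D_y/n)f\to f$, where
for the commutator with $y^2\px$ we use
$\|yf_x\|^2\leq\|f_x\|\|y^2f_x\|$. So we may assume that $\hat f$ has compact
support in $\{\xi\neq0\}$. On such a set the $X(0)$ norm is equivalent to
$\|\hat f\|+\|\partial_\xi\hat f\|+\|\partial_\eta^2\hat f\|$, and it suffices
to mollify $\hat f$ with a real even kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose regular data $u_0^n\to u_0$ in $X(0)$ with $\|u^n_0\|_X\leq\epsilon$,
and let $u^n$ be the corresponding solution of \eqref{reg} with $\Pi=\Pi_n$.
The function $t^{\frac12}\jt^{\frac12}\|u^n(t)\|_Y$ is continuous and vanishes
at $t=0$. By \eqref{better} it never reaches $K\epsilon$. Hence $u^n$ is
global, and satisfies \eqref{boot} and \eqref{en} for all times. Summing
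\eqref{incr} over dyadic intervals, and integrating the bound \eqref{en} for
$\cL u^n$ over $[0,1]$, we obtain
\begin{equation}\label{cauchy}
\|S(-t')u^n(t')-S(-t)u^n(t)\|\lesssim\epsilon^2\jt^{2\delta-\frac1{36}},
\qquad0\leq t\leq t'.
\end{equation}

The functions $u^n$ solve \eqref{kp} approximately. Indeed, with $v=\Pi u^n$,
\[
F_n:=\cL u^n+u^nu^n_x
=\tfrac12\big((u^n-v)(u^n+v)\big)_x+\tfrac12(1-\Pi)(v^2)_x .
\]
By \eqref{ks0}, $u^n-v$ and its $x$-derivative are
$O((nt)^{-\frac12}\|u^n\|_X)$ in $L^\infty$, while $v$ and $v_x$ are
$O(t^{-\frac12}\|u^n\|_X)$. Also
$\|(1-\Pi)(v^2)_x\|\lesssim n^{-1}(\|v^2\|+\|(v^2)_{xx}\|)$. Therefore
$\|F_n\|\lesssim(nt)^{-\frac12}\|u^n\|_X^2$, and $F_n\to0$ in $L^1(0,T;L^2)$
for every $T$.

Now let $\tilde u\in C([0,T];L^2)$ satisfy $\tilde u_x\in L^1L^\infty$ and
$\cL\tilde u+\tilde u\tilde u_x=F\in L^1L^2$ in the Duhamel sense. The
difference $r=\tilde u-u^n$ solves
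\[
\cL r=-rr_x-(u^nr)_x+F-F_n,
\]
and each term on the right is in $L^1L^2$. Hence $\|r\|^2$ is absolutely
continuous, with derivative $-\int u^n_xr^2+2\int(F-F_n)r$. By Gronwall's
inequality we have, uniformly in $n$,
\begin{equation}\label{diff}
\sup_{[0,T]}\|\tilde u-u^n\|\lesssim_T
\|\tilde u(0)-u^n_0\|+\|F-F_n\|_{L^1L^2}.
\end{equation}
Taking $\tilde u=u^m$ shows that $u^n$ converges to some $u$ in
$C([0,T];L^2)$ for every $T$. Taking for $\tilde u$ any solution of \eqref{kp}
shows that $\tilde u=u$, which proves uniqueness.

By weak lower semicontinuity, $u$ inherits from $u^n$ the bounds
\eqref{main-en}, \eqref{main-pt} and
$\|u\|_{L^\infty}\lesssim_Tt^{-\frac12}$. Interpolation with the bound for
$u^n_{xxx}$ gives $u^n_x\to u_x$ in $C([0,T];L^2)$. Thus
$u^nu^n_x\to uu_x$ in $L^1L^2$, and $u$ solves \eqref{kp}.

Finally, \eqref{cauchy} and the conservation of the $L^2$ norm also pass to
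the limit. So $S(-t)u(t)$ converges in $L^2$ as $t\to\infty$ to a function
$h_\infty$ with $\|h_\infty\|=\|u_0\|$, and $\uscat:=S(t)h_\infty$ satisfies
\eqref{main-sc}.
\end{proof}

\end{document}
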